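\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A Short Proof for the Multiple Covering Densities of Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Sriamorn and Wetayawanich \cite{sw} proved that the $k$-fold translative covering density $\vartheta_T^k(T)$ of a triangle $T$ equals its $k$-fold lattice covering density $\vartheta_L^k(T)=\frac{2k+1}{2}$. We give a short self-contained proof of both equalities. We shrink the triangles of a covering, fill the holes with at most $2k$ small reversed triangles per original triangle, and add up the areas.
\end{abstract}

\section{Introduction}

Let $k$ be a positive integer. An indexed family of planar sets, with repetitions allowed, is a \emph{$k$-fold covering} of a set $D$ if every point of $D$ lies in $k$ or more of its members. Put $I=[0,1)$ and write $|K|$ for the area of $K$. For a convex disk $K$, let $m(K,k,l)$ be the least size of a $k$-fold covering of the square $lI^2$ by translates of $K$. The \emph{$k$-fold translative covering density} of $K$ is
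$$\vartheta_T^k(K)=\liminf_{l\rightarrow\infty}\frac{m(K,k,l)|K|}{l^2}.$$
Requiring the translation vectors to come from a lattice gives the \emph{$k$-fold lattice covering density} $\vartheta_L^k(K)$. Both densities are affine invariants, and $\vartheta_T^k(K)\leq\vartheta_L^k(K)$. If the translates of $K$ by a lattice $\Lambda$ form a $k$-fold covering of the plane, then $\vartheta_L^k(K)\leq |K|/\det\Lambda$.

For a triangle $T$, F\'ary \cite{fary} found that $\vartheta_L^1(T)=\frac32$, and in 2010 Januszewski \cite{januszewski} proved that $\vartheta_T^1(T)$ has the same value. Sriamorn and Xue \cite{sx} extended the equality $\vartheta_T^1=\vartheta_L^1$ to quarter-convex disks. For general $k$, Sriamorn \cite{sriamorn} determined $\vartheta_L^k(T)$, and Sriamorn and Wetayawanich \cite{sw} then obtained the following result.

\begin{thm}\label{main_thm}
If $T$ is a triangle and $k$ is a positive integer, then
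$$\vartheta_T^k(T)=\vartheta_L^k(T)=\frac{2k+1}{2}.$$
\end{thm}

The proof in \cite{sw} develops Januszewski's cutting method. After a reduction to coverings without repeated triangles, the triangles are cut into stair polygons, and these are shown to form an exact $k$-fold tiling with a special boundary property. That property is used to bound the average number of steps. The proof ends with the maximal area of an inscribed stair polygon, Jensen's inequality, and the lattice theorem of \cite{sriamorn}.

The proof given here needs none of these steps. Firstly, among $N$ translates of $T$ we single out at most $2kN$ \emph{close pairs}. Secondly, we shrink every translate by the factor $\frac{2k}{2k+1}$, add one translate of $-\frac{1}{2k+1}T$ for each close pair, and check that a $k$-fold covering remains $k$-fold away from the boundary. The total area of the new family gives the sharp lower bound. Finally, we verify directly that one lattice attains this bound.

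Some of the ingredients have earlier sources. Comparing translates by the positions of their hypotenuses is the basis of the cutting in \cite{sw}, and our number $2kN$ corresponds to the bound $(2k-1)N$ obtained there for the total number of steps. For points in general position, close pairs are edges of a higher-order triangular-distance Delaunay graph. Our count of them is the description of such edges by nearest neighbours in cones, given by Bonichon, Gavoille, Hanusse and Ilcinkas \cite{bghi} for $k=1$ and by Biniaz, Maheshwari and Smid \cite{bms} in general. The lattice is one of the optimal lattices of \cite{sriamorn}. No result of these papers is assumed below.

\section{Definition and Number of Close Pairs}

Let $v_1,\ldots,v_N$ be points of the plane, not necessarily distinct. Write $v_i=(x_i,y_i)$ and $s_i=x_i+y_i$. We say that the index $i$ is \emph{left of} $j$ if $x_i<x_j$, or if $x_i=x_j$ and $i<j$. Likewise, $i$ is \emph{below} $j$ if $y_i<y_j$, or if $y_i=y_j$ and $i<j$. Both relations are strict total orders on $\{1,\ldots,N\}$.

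An ordered pair of indices $(a,b)$ is called \emph{close} if $a$ is left of $b$, $b$ is below $a$, and fewer than $k$ indices $i$ satisfy
\begin{equation}\label{between}
i\text{ is left of }b,\qquad i\text{ is below }a,\qquad s_i\geq\min\{s_a,s_b\}.
\end{equation}

\begin{lem}\label{count}
There are at most $2kN$ close pairs.
\end{lem}

\begin{proof}
Fix $a$, and consider the indices $b$ for which $(a,b)$ is close and $s_b\geq s_a$. If $b$ is the rightmost of them, then all the others satisfy (\ref{between}). So there are at most $k$ of them in all.

Now fix $b$, and consider the indices $a$ for which $(a,b)$ is close and $s_a\geq s_b$. If $a$ is the highest of them, then all the others satisfy (\ref{between}), so again there are at most $k$. Every close pair is counted in one of these two ways.
\end{proof}

\section{Shrinking the Triangles and Filling the Holes}

Let $\Delta=\{(x,y):x\geq0,\ y\geq0,\ x+y\leq1\}$. By affine invariance, we may assume from now on that
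$$T=(2k+1)\Delta.$$
Inequalities between points are meant coordinatewise. Thus, for $\lambda>0$,
\begin{equation}\label{membership}
(x,y)\in\lambda\Delta+v_i\quad\Longleftrightarrow\quad v_i\leq(x,y)\ \text{ and }\ s_i\geq x+y-\lambda.
\end{equation}

\begin{lem}\label{shrink}
Let $l>1$, and let $T+v_1,\ldots,T+v_N$ be a $k$-fold covering of $lI^2$. Then the triangles
$$T_b=2k\Delta+v_b\quad(1\leq b\leq N),\qquad P_{a,b}=(x_b,y_a)-\Delta\quad((a,b)\text{ close})$$
together form a $k$-fold covering of $(l-1)I^2$.
\end{lem}

\begin{proof}
Fix $p=(x,y)\in(l-1)I^2$, and let
$$J=\{i: s_i\geq x+y-2k\}.$$
The segment $H$ joining $(x+1,y)$ to $(x,y+1)$ lies in $lI^2$, and its points have coordinate sum $x+y+1$. By the covering hypothesis and (\ref{membership}),
\begin{equation}\label{many}
\text{for each }r\in H,\text{ at least }k\text{ indices }i\in J\text{ satisfy }v_i\leq r.
\end{equation}
Taking $r=(x+1,y)$, we see that at least $k$ indices $i\in J$ have $y_i\leq y$. Let $b$ be any one of the $k$ leftmost such indices. We will show that $p$ lies in $T_b$ or in some $P_{a,b}$. This suffices, because the $k$ choices of $b$ give $k$ different members of the family.

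If $x_b\leq x$, then $v_b\leq p$ and $b\in J$, so $p\in T_b$ by (\ref{membership}).

Suppose that $x_b>x$. By (\ref{many}) with $r=(x,y+1)$, at least $k$ indices $i\in J$ are left of $b$. By the choice of $b$, fewer than $k$ of them have $y_i\leq y$. Hence some of them have $y_i>y$; let $a$ be the lowest of these. Any $i\in J$ that is left of $b$ and below $a$ must then have $y_i\leq y$. Therefore
\begin{equation}\label{few}
\text{fewer than }k\text{ indices }i\in J\text{ are left of }b\text{ and below }a.
\end{equation}
Now $a$ is left of $b$, and $b$ is below $a$ because $y_b\leq y<y_a$. Since $a,b\in J$, every index satisfying (\ref{between}) belongs to $J$. So (\ref{few}) shows that $(a,b)$ is close.

Put $q=(x_b,y_a)$. Both coordinates of $q-p$ are positive. If their sum $t$ were greater than $1$, then $r=p+(q-p)/t$ would be a point of $H$ with both coordinates strictly smaller than those of $q$. By (\ref{many}), at least $k$ indices $i\in J$ would have $x_i<x_b$ and $y_i<y_a$, contrary to (\ref{few}). Hence $q-p\in\Delta$, that is, $p\in P_{a,b}$.
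\end{proof}

\section{A $k$-Fold Lattice Covering}

Put $n=2k+1$ and $\Lambda=\{(u,w)\in\mathbb{Z}^2: u\equiv w\pmod n\}$, so that $\det\Lambda=n$.

\begin{lem}\label{lattice}
The translates of $T$ by $\Lambda$ form a $k$-fold covering of $\mathbb{R}^2$.
\end{lem}

\begin{proof}
It is enough to cover each square $z+I^2$ with $z=(z_1,z_2)\in\mathbb{Z}^2$. Choose $d\in\{0,\ldots,n-1\}$ with $d\equiv z_1-z_2\pmod n$, and consider the integer points
$$(d+j,\,j)\quad\left(0\leq j<\left\lfloor\tfrac{n-d}{2}\right\rfloor\right),\qquad
(j,\,n-d+j)\quad\left(0\leq j<\left\lfloor\tfrac{d}{2}\right\rfloor\right).$$
They are distinct, and since $n$ is odd there are exactly $k$ of them. Each such point $e$ satisfies $z-e\in\Lambda$. Its coordinates are non-negative with sum at most $n-2$, so $e+I^2\subset T$. Thus $z+I^2$ is contained in each of the $k$ translates $T+(z-e)$.
\end{proof}

\section{Proof of Main Theorem}

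Let $l>1$, and take any $k$-fold covering of $lI^2$ by $N$ translates of $T$. By Lemmas \ref{count} and \ref{shrink}, the square $(l-1)I^2$ has a $k$-fold covering by $N$ triangles of area $2k^2$ and at most $2kN$ triangles of area $\frac12$. Comparing areas, we get
$$k(l-1)^2\leq 2k^2N+kN=k(2k+1)N.$$
Hence $m(T,k,l)\geq(l-1)^2/(2k+1)$. As $|T|=(2k+1)^2/2$, this inequality and Lemma \ref{lattice} give
$$\frac{2k+1}{2}\leq\vartheta_T^k(T)\leq\vartheta_L^k(T)\leq\frac{|T|}{\det\Lambda}=\frac{2k+1}{2},$$
and Theorem \ref{main_thm} is proved. \qed

\end{document}
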